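# Finite-energy well-posedness and universal relaxation for the one-dimensional heat-conducting Navier–Stokes equations with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a viscous, heat-conducting ideal gas with constant coefficients on a bounded interval. We prove global existence, uniqueness and Lipschitz stability for every bounded nonnegative initial density and all initial data of finite energy. No derivative of the data, compatibility condition or entropy bound is assumed. For positive energy, the solutions regularize instantly and converge exponentially to equilibrium, with constants that depend on the data only through the total mass and energy. The same estimates give global solutions when the initial density is an arbitrary finite measure.

## 1. Introduction

We study, on $(0,L)$, the system

$$
\begin{gathered}
\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)=(\mu u_x-p)_x,\qquad p=R\rho\theta,\\
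c_v\rho(\theta_t+u\theta_x)=\kappa\theta_{xx}+(\mu u_x-p)u_x,\qquad u=\theta_x=0\ \text{ at }x=0,L,
\end{gathered}\tag{NS}
$$

where $\mu,\kappa,R,c_v$ are positive constants.

### 1.1. Previous results

Kazhikhov and Shelukhin [KS] proved global well-posedness for $H^1$ data with strictly positive density and temperature. Amosov and Zlotnik developed a well-posedness theory for data in Lebesgue spaces; see [AZ, ZA] and the recent paper [Z]. Chen, Hoff and Trivisa [CHT] studied the large-time behaviour of discontinuous solutions. In all these works, both the initial density and its reciprocal are bounded.

With vacuum, Wen and Zhu [WZ] treated conductivities that grow like a positive power of $\theta$. For (NS) itself, the best result I know is that of J. Li [L]. He assumes $(\rho_0,u_0,\theta_0)\in H^2$, $\rho_0,\theta_0\ge0$, the boundary conditions, and the compatibility conditions

$$
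\mu u_0''-R(\rho_0\theta_0)'\in\sqrt{\rho_0}\,L^2,\qquad
\kappa\theta_0''+\mu(u_0')^2-R\rho_0\theta_0u_0'\in\sqrt{\rho_0}\,L^2 .
$$

He obtains a unique global strong solution. His bounds grow with time, and already his $L^2$ estimate for the temperature depends on $\|\rho_0'\|_\infty$.

Related results with vacuum concern other settings.

- Li and Zheng [LZ] remove the compatibility conditions locally in time, for densities with Sobolev regularity.
- Rough densities are treated for models without heat conduction [LL, TWZ].
- Li, Lu and Shang [LLS] prove exponential relaxation when the viscosity and conductivity are proportional to $\theta^\alpha$ and $\theta^\beta$, with $\alpha>2$ and $\beta>2\alpha+4$. They require compatible $H^2$ data and a sufficiently high wall temperature.

### 1.2. Notation

Let $M>0$ be the total mass. We measure length, mass and time in the units $L$, $M$ and $ML/\mu$, and rescale the temperature, so that $L=M=\mu=R=1$. We write $c$, $\kappa$ and $E$ for the rescaled specific heat, conductivity and total energy.

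Label the particles by $y\in I=(0,1)$. Let $\eta(y,t)$ be their position, $J=\eta_y$ and $v=\eta_t$. The density is $\rho=\varrho_0(y)/J$. In Theorems 1 and 2 the label is the initial position, so $J_0:=J(\cdot,0)=1$ and $\varrho_0$ is the initial density. Put

$$
\mathcal E=c\theta+\tfrac12v^2,\qquad \Lambda=\kappa\theta+\tfrac12v^2 .
$$

Then (NS) becomes

$$
J_t=v_y,\qquad \varrho_0v_t=G_y,\qquad \varrho_0\mathcal E_t=F_y,\qquad v=F=0\ \text{ at }y=0,1,\tag{1}
$$

where the stress $G$ and the energy flux $F$ are defined by

$$
JG=v_y-\varrho_0\theta,\qquad JF=\Lambda_y-\varrho_0\theta v.\tag{2}
$$

From now on $\partial_t$ is taken at fixed $y$, so it is the material derivative. We write $f_x=f_y/J$ and $f_{tx}=(f_t)_x$. Thus $G=v_x-p$ and $F=\kappa\theta_x+Gv$.

Both $dx=J\,dy$ and $dm=\varrho_0\,dy=\rho\,dx$ are probability measures on $I$. The norms of $L^2(dx)$, $L^2(dm)$ and $L^q(dy)$ are denoted by $\|\cdot\|$, $\|\cdot\|_m$ and $\|\cdot\|_q$. Sobolev spaces refer to $y$. The total energy is $E=\int\mathcal E\,dm$, and the equilibrium temperature is $\theta_*=E/c$.

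**Definition.** A *finite-energy solution* is a triple $(J,v,\theta)$, with $J>0$ and $\theta\ge0$, such that for every $T>0$:

- $J,1/J\in L^\infty(I\times(0,T))$, $v\in L^2(0,T;H^1_0)$ and $J=1+\int_0^tv_y\,ds$;
- $\theta\in L^1_{\rm loc}((0,\infty);W^{1,1})$;
- $(v,\theta)\in C([0,T];L^2(dm)\times L^1(dm))$, with initial value $(v_0,\theta_0)$;
- the momentum equation holds in distributions, and the energy equation holds against test functions in $C_c^\infty([0,1]\times(0,\infty))$, which encodes $F=0$ on the boundary.

### 1.3. New results

**Theorem 1 (well-posedness).** *Let $0\le\varrho_0\in L^\infty$ have mass one, and let $v_0\in L^2(dm)$ and $0\le\theta_0\in L^1(dm)$.*

*(a) There is exactly one finite-energy solution. Uniqueness of $v$ and $\theta$ holds on the vacuum set too.*

*(b) The difference of two solutions with the same $\varrho_0$ satisfies*

$$
\sup_{t\le T}\big(\|\delta J\|_2^2+\|\delta v\|_m^2\big)+\int_0^T\big(\|\delta v_y\|_2^2+\|\delta\theta\|_m^2\big)dt
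\le C\big(\|\delta v_0\|_m^2+\|\delta\theta_0\|_{L^1(dm)}^2\big),
$$

*where $C$ depends only on $T,c,\kappa,\|\varrho_0\|_\infty$ and an upper bound for the two energies.*

*(c) If $v_0\in H_0^1$ and $0\le\theta_0\in H^1$, then*

$$
v,\theta\in L^\infty(0,T;H^1),\quad G,F\in L^2(0,T;H^1),\quad v_t,\theta_t\in L^2(0,T;L^2(dm)).
$$

*If also $\varrho_0\in H^1$, then $J\in C([0,T];H^1)$ and $v,\theta\in L^2(0,T;H^2)$. If moreover $\varrho_0\in H^2$, then for all $0<\tau<T$,*

$$
J\in H^1(\tau,T;H^2),\qquad v,\theta\in C([\tau,T];H^2)\cap L^2(\tau,T;H^3)\cap H^1(\tau,T;H^1).
$$

The last class is that of [L], on $[\tau,T]$. One cannot take $\tau=0$ without a compatibility condition. Indeed, on an interval of vacuum $v_y/J$ is independent of $y$, which would force $v_0''=0$ there.

**Theorem 2 (universal bounds and decay).** *Let $E>0$. There are positive constants $C,\lambda$ depending only on $E,c,\kappa$, and $C_\tau$ depending also on $\tau>0$, such that every solution from Theorem 1 with energy $E$ has the following properties.*

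*(a) For all $t>0$, $\ \rho\le\exp\big(C/\min\{t,1\}\big)$.*

*(b) For a.e. $t\ge\tau$ we have $C_\tau^{-1}\le\theta\le C_\tau$ and*

$$
\|v_x\|_\infty+\|\theta_x\|_\infty+\|v_t\|_m+\|\theta_t\|_m+\int_t^{t+1}\big(\|v_{tx}\|^2+\|\theta_{tx}\|^2\big)ds\le C_\tau .
$$

*(c) For $t\ge1$,*

$$
\|\rho-1\|+\|v_x\|+\|\theta_x\|+\|v\|_\infty+\|\theta-\theta_*\|_\infty+\|G+\theta_*\|_\infty\le Ce^{-\lambda t}.
$$

*(d) The length $V(t)=\int_{\{\rho=0\}}dx$ of the vacuum set satisfies*

$$
C^{-1}V(0)e^{-\theta_*t}\le V(t)\le CV(0)e^{-\theta_*t}\qquad(t\ge0).
$$

In the original units, the exact rate in (d) is $RE/(c_vL\mu)$, the equilibrium pressure divided by the viscosity. Since $\|\rho-1\|^2\ge V$, the decay in (c) cannot be faster than exponential. The hypothesis $E>0$ is necessary, because every density is stationary when $v=\theta=0$. The solutions of [L] are finite-energy solutions, so Theorem 2 applies to them.

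**Theorem 3 (measure data).** *Let $\nu$ be any Borel probability measure on $(0,1)$. Let $u_0\in L^2(\nu)$ and $0\le\theta_0\in L^1(\nu)$, put $\mathcal E_0=c\theta_0+u_0^2/2$, and assume $E=\int\mathcal E_0\,d\nu>0$. Then (NS) has a solution for $t>0$, of mass one and energy $E$, which satisfies Theorem 2(a)–(c) and*

$$
(\rho,\rho u,\rho\mathcal E)(t)\to(\nu,u_0\nu,\mathcal E_0\nu)\quad\text{in }\mathcal D'(0,1)\quad\text{as }t\downarrow0 .
$$

*The continuity equation holds in distributions, and the other two equations hold almost everywhere.*

Thus even Dirac masses turn instantly into bounded densities. Uniqueness is not claimed for unbounded initial densities.

### 1.4. Method

Two estimates use no information about the density except its mass. Lemma 1 tests the energy equation with a bounded primitive of the energy. It is reminiscent of the $L^2$ duality estimate for reaction–diffusion systems [PS], and it replaces the step in [L] that needs $\rho_0'\in L^\infty$. Lemma 3 adapts Nash's logarithmic argument [N] to bound the temperature from below without any initial entropy bound.

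The other tools have known sources. Lemma 2 is the representation formula of [KS], in the form used in [L]. Time-weighted estimates for $G$ go back to Hoff [H]. The corrected entropy in Section 4 is of the type used in [FZZ]. Comparing total energies in a negative norm is an idea of Amosov and Zlotnik; see [Z].

## 2. Estimates independent of the density

In Sections 2–4, $(J,v,\theta)$ is a smooth solution of (1)–(2) on $[0,1]\times[0,\infty)$, with $\varrho_0,J,\theta>0$ and $\int\varrho_0\,dy=\int J_0\,dy=1$. We do not assume $J_0=1$, so every estimate can be restarted at any time. Both $\int J\,dy$ and $E$ are conserved.

Unless stated otherwise, constants depend only on $c,\kappa,E$, locally uniformly in $E\in(0,\infty)$. In Lemmas 1, 2 and 4 only an upper bound for $E$ is needed.

Since $\operatorname{osc}f\le\|f_y\|_1\le\|f_x\|$, we have

$$
\|v\|_\infty\le\|v_x\|,\quad \|\theta\|_\infty\le\theta_*+\|\theta_x\|,\quad
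\|G\|_\infty\le\|G\|+\|v_t\|_m,\quad \|F\|_\infty\le\|\mathcal E_t\|_m.\tag{3}
$$

From $J_t=v_y$ and the boundary condition on $v$,

$$
\frac12\frac d{dt}\|f\|^2=\int Jff_t\,dy-\int vff_y\,dy=\int f\,(Jf)_t\,dy+\int vff_y\,dy.\tag{4}
$$

The temperature equation reads

$$
c\rho\theta_t-\kappa\theta_{xx}=G^2+pG=v_x^2-pv_x\ge-\tfrac14p^2.\tag{5}
$$

Define

$$
\Phi(y,t)=\int_0^y\mathcal E\,dm,\qquad \omega(k)=\int(\mathcal E_0-k)_+\,dm,\qquad \varepsilon(t)=\omega(t^{-1/2})+t^{1/4}.
$$

Note that $\varepsilon(t)\le E+1$ for $t\le1$.

**Lemma 1.** *For $0<t\le1$,*

$$
\|\Phi(t)-\Phi(0)\|^2+\int_0^t\|\mathcal E\|_m^2\,ds\le C\varepsilon(t)^2,\qquad
\sup_y\int_0^t\mathcal E(y,s)\,ds\le C\varepsilon(t).
$$

*Proof.* Fix $t$, and put $k=t^{-1/2}\ge1$ and $f=\min\{\mathcal E_0,k\}+\omega(k)$. Then $0\le f\le Ck$ and $\int f\,dm=E$. The function

$$
W(y,s)=\int_0^y(\mathcal E-f)\,dm
$$

vanishes at $y=0,1$ and satisfies

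$$
W_s=F,\qquad |W|\le E,\qquad |W(\cdot,0)|\le\omega(k).
$$

By (4), (2) and an integration by parts,

$$
\frac12\frac d{ds}\|W\|^2+\int\Lambda(\mathcal E-f)\,dm=-\int v(\mathcal E-f+\theta)W\,dm.\tag{6}
$$

The functions $\Lambda$ and $\mathcal E$ are comparable, so $\int\Lambda f\,dm\le Ck$. Since $\|v\|_m^2\le2E$,

$$
\int|v|(\mathcal E+f+\theta)\,dm\le C(\|\mathcal E\|_m+k).\tag{7}
$$

As $|W|\le E$, Young's inequality gives

$$
\frac d{ds}\|W\|^2+C^{-1}\|\mathcal E\|_m^2\le Ck .
$$

Hence $\|W(t)\|^2+\int_0^t\|\mathcal E\|_m^2\,ds\le C\varepsilon(t)^2$. The first assertion follows because $\Phi(t)-\Phi(0)=W(t)-W(0)$.

For the second, use the identity

$$
(JW)_s=(\Lambda+vW)_y-\varrho_0v(\mathcal E-f+\theta).
$$

With (7), it shows that $Z=\int_0^t(\Lambda+vW)\,ds$ satisfies

$$
\|Z_y\|_1\le\|W(t)\|+\omega(k)+C\int_0^t(\|\mathcal E\|_m+k)\,ds\le C\varepsilon(t).
$$

Also $|\int Z\,dm|\le Ct$, so $Z\le C\varepsilon(t)$ everywhere. Finally, $\Lambda+vW\ge\kappa\theta+v^2/4-E^2\ge C^{-1}\mathcal E-E^2$. ∎

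**Lemma 2.** *Let $\psi=\int_0^tG\,ds$. Then $\psi_y=\varrho_0(v-v_0)$ and*

$$
J=e^{\psi}\Big(J_0+\varrho_0\int_0^t\theta e^{-\psi}\,ds\Big).\tag{8}
$$

*For $0\le t\le T$,*

$$
|\psi|\le C_T,\qquad C_T^{-1}\Big(J_0+\varrho_0\int_0^t\theta\,ds\Big)\le J\le C_T(J_0+\varrho_0).\tag{9}
$$

*Proof.* The formula for $\psi_y$ is the integrated momentum equation, and (8) follows from $J_t=JG+\varrho_0\theta$.

We have $\operatorname{osc}\psi\le2\sqrt{2E}$, so $e^{-\psi}$ is everywhere comparable to its mean $H(t)=\int e^{-\psi}dx$. By (8), $H(0)=1$ and

$$
0\le H'=\int\theta e^{-\psi}\,dm\le CH .
$$

Thus $|\psi|\le C_T$. The bounds on $J$ follow from (8) and Lemma 1, applied on successive unit time intervals. ∎

**Lemma 3.** *Let $0<t\le1$. Then $\min_y\theta(y,s)\ge e^{-C/t}$ for all $s$ in a subset of $[t/2,t]$ of measure at least $t/4$. Consequently $\rho(\cdot,t)\le e^{C/t}$.*

*Proof.* Define

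$$
X=\int(\psi-c\log\theta)\,dm,\qquad D=\int\Big(\kappa\frac{\theta_x^2}{\theta^2}+\frac{G^2}{\theta}\Big)dx .
$$

Dividing (5) by $\theta$ and integrating in $dx$ gives $X'=-D$. We claim that

$$
\|\log\theta\|_\infty^2\le C(1+D).\tag{10}
$$

We have $\operatorname{osc}\log\theta\le(D/\kappa)^{1/2}$ and $\min\theta\le E/c$. So it suffices to bound $\Theta=\max_y\theta$ from below. By (2),

$$
\|v\|_\infty\le\|v_y\|_1\le\|G\|+\int\theta\,dm\le(\Theta D)^{1/2}+\Theta .
$$

If $\Theta\le1$, conservation of energy therefore gives

$$
E\le c\Theta+\tfrac12\|v\|_\infty^2\le\Theta(c+1+D).
$$

In all cases $\Theta\ge\min\{1,E/(c+1+D)\}$, which proves (10).

On the time interval $[0,1]$, (9) and (10) give $X^2\le C_1(1+D)$, that is,

$$
X'\le1-X^2/C_1 .
$$

Comparison with the supersolution $\sqrt{C_1}+C_1/t$ yields $X(t)\le C/t$, whatever the value of $X(0)$. By (9) and Jensen's inequality, $X\ge-C$. Hence $\int_{t/2}^tD\,ds\le C/t$.

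By Chebyshev's inequality, $D\le C/t^2$ on at least half of $[t/2,t]$, and (10) gives the first assertion. Then (9) gives $J\ge C^{-1}\varrho_0\,te^{-C/t}$, which is the second assertion after enlarging $C$. ∎

## 3. Parabolic estimates

**Lemma 4.** *Suppose that $\rho\le\bar\rho$ for $0\le t\le1$, and let the constants depend also on $\bar\rho$.*

*(i) $\displaystyle\int_0^1\big(\|v_x\|^2+\|G\|^2+t\|G\|_\infty^2+t\|F\|^2\big)dt\le C$.*

*(ii) For $0<\tau<1$,*

$$
\sup_{[\tau,1]}\big(\|v_x\|_\infty+\|\theta\|_\infty+\|\theta_x\|_\infty+\|v_t\|_m+\|\theta_t\|_m\big)+\int_\tau^1\big(\|v_{tx}\|^2+\|\theta_{tx}\|^2\big)dt\le C_\tau .
$$

*(iii) The quantity $\sup_{[0,1]}(\|v_x\|+\|\theta_x\|)+\int_0^1(\|v_t\|_m^2+\|\theta_t\|_m^2)\,dt$ is bounded by a constant that depends in addition on a bound for $\|v_x\|+\|\theta_x\|$ at $t=0$.*

*Proof. Step 1.* Testing the momentum equation with $v$ gives

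$$
\frac d{dt}\|v\|_m^2+\|v_x\|^2\le\|p\|^2\le C\|\mathcal E\|_m^2.\tag{11}
$$

By Lemma 1, $\int_0^1(\|v_x\|^2+\|G\|^2+\|\mathcal E\|_m^2)\,dt\le C$.

*Step 2.* Testing the energy equation with $\mathcal E$ gives

$$
\frac d{dt}\|\mathcal E\|_m^2=-2\int(\kappa\theta_x+Gv)(c\theta_x+vv_x)\,dx
\le-c\kappa\|\theta_x\|^2+C\|v\|_\infty^2\big(\|G\|^2+\|v_x\|^2\big).
$$

Next apply (4) to $G$. We use $(JG)_t=v_{ty}-\varrho_0\theta_t$, $c\theta_t=\mathcal E_t-vv_t$ and $\int G\mathcal E_t\,dm=-\int Fv_t\,dm$. The result is

$$
\frac12\frac d{dt}\|G\|^2+\|v_t\|_m^2=\frac1c\int\big((c+1)Gv+F\big)v_t\,dm
\le C\big(\|\theta_x\|+\|v\|_\infty\|G\|\big)\|v_t\|_m .
$$

Let $Y=\|G\|^2+K\|\mathcal E\|_m^2$ with $K$ a large constant. Then $\|v\|_\infty^2\le\|v_x\|^2\le CY$, $\int_0^1Y\,dt\le C$, and

$$
Y'+\|v_t\|_m^2+\|F\|^2\le C\|v_x\|^2Y.\tag{12}
$$

Multiplying by $t$ and applying Gronwall's lemma, we obtain

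$$
\sup_{[0,1]}tY+\int_0^1t\big(\|v_t\|_m^2+\|F\|^2\big)dt\le C.\tag{13}
$$

Together with (3), this proves (i).

*Step 3.* Apply (4) to $F$, using $(JF)_t=\Lambda_{ty}-\varrho_0(\theta v)_t$:

$$
\frac12\frac d{dt}\|F\|^2+\int\Lambda_t\mathcal E_t\,dm
=\int F\Big[\Big(1-\frac1c\Big)v\mathcal E_t+\Big(\frac{v^2}c-\theta\Big)v_t\Big]dm .
$$

By (3), the right side is at most $C\sqrt Y\,(\|F\|+\|v_t\|_m)\|\mathcal E_t\|_m$. Since $\Lambda_t=\frac\kappa c\mathcal E_t+(1-\frac\kappa c)vv_t$, we get

$$
\frac d{dt}\|F\|^2+\frac\kappa c\|\mathcal E_t\|_m^2\le CY\big(\|F\|^2+\|v_t\|_m^2\big).\tag{14}
$$

Under the assumption in (iii), $Y(0)$ and $\|F(0)\|$ are bounded. Gronwall's lemma in (12) and (14), without time weights, then proves (iii).

*Step 4.* Differentiating (2) in time gives

$$
G_t=v_{tx}-\rho\theta_t-v_xG,\qquad F_t=\Lambda_{tx}-\rho(\theta v)_t-v_xF .
$$

Test $\varrho_0v_{tt}=G_{ty}$ with $v_t$ and $\varrho_0\mathcal E_{tt}=F_{ty}$ with $\mathcal E_t$. On $[\tau,1]$ we have $Y\le C_\tau$. We also use (3) and

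$$
\|v_t\|_\infty\le\|v_{tx}\|,\qquad \|(vv_t)_x\|\le2\|v_x\|\,\|v_{tx}\|.
$$

This gives, on $[\tau,1]$,

$$
\frac d{dt}\|v_t\|_m^2+\|v_{tx}\|^2\le C_\tau\big(1+\|v_t\|_m^2+\|\mathcal E_t\|_m^2\big),\tag{15}
$$

$$
\frac d{dt}\|\mathcal E_t\|_m^2+\frac\kappa c\|\mathcal E_{tx}\|^2\le C_\tau\big(\|v_{tx}\|^2+\|\mathcal E_t\|_m^2\big).\tag{16}
$$

Treat (14), (15), (16) in this order. In each, the differentiated quantity and the right side are bounded in $L^1(\tau,1)$ for every $\tau>0$, by (13) and the inequalities already treated. Multiplying by $t-\tau$ and integrating bounds the differentiated quantity in $L^\infty(2\tau,1)$ and the dissipation in $L^1(2\tau,1)$.

Since $\tau$ is arbitrary, (3) bounds $\|G\|_\infty+\|F\|_\infty$ on $[\tau,1]$. Assertion (ii) now follows from $\kappa\theta_x=F-Gv$, $v_x=G+\rho\theta$ and $c\theta_t=\mathcal E_t-vv_t$. ∎

## 4. Uniform bounds and decay for smooth solutions

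**Proposition 5.** *Smooth solutions satisfy Theorem 2(a)–(c), and*

$$
|\psi+\theta_*t|\le C\qquad(t\ge0).\tag{17}
$$

*Proof.* (a) Apply Lemma 3, restarting at time $t-1$ if $t>1$.

(b) We may assume $\tau\le1$. By (a), $\rho\le C_\tau$ for $t\ge\tau/2$. All the upper bounds follow from Lemma 4(ii) on the intervals $[s,s+1]$ with $s\ge\tau/2$.

At a minimum point of $\theta(\cdot,t)$ we have $\theta_{xx}\ge0$. This includes the endpoints, by the Neumann condition. At such a point, (5) gives $(1/\theta)_t\le\rho/(4c)$. So $\max_y(1/\theta)$ grows at rate at most $C_\tau$ after time $\tau/2$. For $t\ge\tau$, Lemma 3 restarted at $t-\tau$ provides a time in $[t-\tau/2,t]$ at which $\max_y(1/\theta)\le e^{C/\tau}$. This proves the lower bound on $\theta$.

(c) Let $t\ge1$, and put

$$
Q=\|v\|_m^2+\|\theta-\theta_*\|_m^2+\|\rho-1\|^2,\qquad A=\|v_x\|^2+\|\theta_x\|^2 .
$$

Conservation of energy gives $\int(\theta-\theta_*)\,dm=-\|v\|_m^2/(2c)$, so

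$$
\|v\|_\infty^2+\|\theta-\theta_*\|_\infty^2\le CA.\tag{18}
$$

By (a) and (b), the relative entropy

$$
\mathcal H=\int\Big[\frac{v^2}2+c\Big(\theta-\theta_*-\theta_*\log\frac\theta{\theta_*}\Big)\Big]dm+\theta_*\int(\rho\log\rho-\rho+1)\,dx
$$

is comparable to $Q$. By the conservation laws, $\mathcal H=\theta_*\int\big(\log\rho-c\log(\theta/\theta_*)\big)dm$. Using (5) and $(\log\rho)_t=-v_x$, we find

$$
\mathcal H'=-\theta_*\int\Big(\frac{v_x^2}\theta+\kappa\frac{\theta_x^2}{\theta^2}\Big)dx\le-C^{-1}A .
$$

Let $\xi=\int_0^y(\varrho_0-J)\,dy'$. It vanishes at both ends, and $\xi_x=\rho-1$, $\xi_t=-v$, $|\xi|\le\|\rho-1\|$. We have $\int(\rho-1)\,dx=0$ and

$$
G+\theta_*=v_x-\rho(\theta-\theta_*)-\theta_*(\rho-1).\tag{19}
$$

Therefore

$$
\frac d{dt}\int v\xi\,dm=-\int(G+\theta_*)(\rho-1)\,dx-\|v\|_m^2\ge\frac{\theta_*}2\|\rho-1\|^2-CA .
$$

For a small constant $\sigma>0$, the functional $\mathcal L=\mathcal H-\sigma\int v\xi\,dm$ is thus comparable to $Q$ and satisfies $\mathcal L'\le-C^{-1}(Q+A)$. Hence, for some $\lambda_0>0$,

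$$
Q(t)+\int_t^\infty A\,ds\le Ce^{-\lambda_0t}.
$$

Apply $\frac d{dt}\|f_x\|^2=\int(2f_xf_{tx}-v_xf_x^2)\,dx$ to $f=v$ and $f=\theta$. With (b), this gives

$$
A(t)\le\int_t^{t+1}(A+|A'|)\,ds\le C\Big(\int_t^{t+1}A\,ds\Big)^{1/2}.
$$

So $A$ decays exponentially. By (18) and (19), so does $\|g\|$, where $g=G+\theta_*$. Finally, $\|g\|_\infty^2\le\|g\|^2+2\|g\|\|g_x\|$ and $\|g_x\|=\|\rho v_t\|\le C$. This proves (c).

Estimate (17) follows from (9) for $t\le1$, and by integrating $G+\theta_*$ for $t\ge1$. ∎

## 5. Existence

### 5.1. Construction

Consider bounded functions $\varrho_0,J_0\ge0$, each of integral one, with $\varrho_0+J_0\ge1$. Let $v_0\in L^2(dm)$ and $0\le\theta_0\in L^1(dm)$, with $E>0$.

Extend $\varrho_0$ evenly and $2$-periodically, and set $\varrho_0^n=(1-\frac1n)\varrho_0*\chi_n+\frac1n$, where $\chi_n$ is a standard even mollifier. Define $J_0^n$ in the same way. These functions converge boundedly almost everywhere. They keep the integrals, the upper bounds and the inequality $\varrho_0^n+J_0^n\ge1$. If $J_0=1$, then $J_0^n=1$.

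By density and a diagonal choice, there are $v_0^n\in C_c^\infty(I)$ and smooth $\theta_0^n>0$, constant near the endpoints, such that

$$
\sqrt{\varrho_0^n}\,v_0^n\to\sqrt{\varrho_0}\,v_0\ \text{ in }L^2,\qquad
\varrho_0^n\theta_0^n\to\varrho_0\theta_0\ \text{ in }L^1 .
$$

For the data of Theorem 1(c), we also arrange that $(v_0^n,\theta_0^n)\to(v_0,\theta_0)$ in $H^1$. We have $E_n\to E$ and $\varepsilon_n(t)\to\varepsilon(t)$ for each $t$. Moreover $\varepsilon(t)\to0$ as $t\downarrow0$.

We use the theorem of Kazhikhov and Shelukhin ([KS]; see also [AKM, Ch. 2]). It states that smooth compatible data with strictly positive density and temperature generate a global classical solution, whose density and temperature remain positive. Our data are smooth under reflection at the endpoints, so standard parabolic regularity makes this solution smooth. We obtain solutions $(J^n,v^n,\theta^n)$ to which Sections 2–4 apply uniformly in $n$.

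Fix $0<\tau<T$. By (9) and Proposition 5, $J^n$ is comparable to $J_0^n+\varrho_0^n$, hence to $1$, on $[\tau,T]$. Proposition 5 then gives the following bounds:

- $v^n$ and $\theta^n$ are bounded in $H^1(\tau,T;H^1)$, since $\|f_t\|_\infty\le\|f_t\|_m+\|f_{tx}\|$;
- $G^n$ and $F^n$ are bounded in $L^\infty(\tau,T;H^1)$, by (1);
- $\psi^n$ is bounded in $W^{1,\infty}(\tau,T;H^1)$, by Lemma 2.

Along a diagonal subsequence, all these functions converge weakly or weakly-$*$ in these spaces. Moreover $v^n,\theta^n,\psi^n$ converge uniformly on each $[0,1]\times[\tau,T]$.

In the integral in (8), the interval $(0,\tau)$ contributes at most $C\varepsilon_n(\tau)$, uniformly in $y$, by Lemmas 1 and 2. Therefore $J^n(t)\to J(t)$ boundedly a.e. for each $t>0$, and the limit satisfies (8).

We can now pass to the limit in (1) and (2) for $t>0$, since each product contains at most one weakly convergent factor. The estimates of Proposition 5 persist by weak lower semicontinuity. On $\{\varrho_0=0\}$, (8) reads $J=J_0e^\psi$, so (17) gives Theorem 2(d). Thus the constructed solution satisfies all of Theorem 2.

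### 5.2. Existence in Theorem 1

Let $J_0=1$ and $E>0$. By (9), $\rho^n\le C_T\|\varrho_0\|_\infty$ on $[0,T]$. Apply Lemmas 1 and 4(i) on overlapping unit intervals and pass to the limit. We get $J=1+\int_0^tv_y\,ds$ and

$$
C^{-1}\le J\le C,\qquad
\int_0^T\big(\|v_y\|_2^2+\|\theta\|_m^2+t\|G\|_\infty^2+t\|F\|_2^2\big)dt\le C.\tag{20}
$$

Here $C$ depends only on $T,c,\kappa,\|\varrho_0\|_\infty$ and an upper bound for $E$.

It remains to prove continuity at $t=0$. Put $z=\sqrt{1+\theta}$. For smooth solutions, multiplying (5) by $1/(2z)$ and using concavity gives $c\frac d{dt}\int z\,dm\ge-\frac18\|p\|^2$. Combining this with (11) and Lemmas 1 and 4(i), we obtain in the limit, for $t\le1$,

$$
\begin{gathered}
\|v(t)\|_m^2\le\|v_0\|_m^2+C\varepsilon(t)^2,\qquad \int z(t)\,dm\ge\int z_0\,dm-C\varepsilon(t)^2,\\
\|\psi(t)\|_2\le C\sqrt t,\qquad \|\Phi(t)-\Phi(0)\|_2\le C\varepsilon(t).
\end{gathered}\tag{21}
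$$

Since $\psi_y=\varrho_0(v-v_0)$, we have $v(t)\rightharpoonup v_0$ in $L^2(dm)$ as $t\downarrow0$. The first inequality in (21) makes this convergence strong.

The last inequality then gives $\varrho_0z(t)^2\to\varrho_0z_0^2$ in distributions, and conservation of energy gives $\|z(t)\|_m\to\|z_0\|_m$. Let $\bar z$ be a weak limit point of $z(t)$ in $L^2(dm)$. Lower semicontinuity against nonnegative test functions gives $\bar z\le z_0$, $m$-a.e. The second inequality in (21) forces $\bar z=z_0$. Hence $z(t)\to z_0$ strongly in $L^2(dm)$, and so $\theta(t)\to\theta_0$ in $L^1(dm)$.

We have constructed a finite-energy solution satisfying (20). If $E=0$, then $(1,0,0)$ is such a solution.

### 5.3. Proof of Theorem 3

Let $\eta_0$ be the quantile function of the average of $\nu$ and Lebesgue measure on $(0,1)$. It is nondecreasing and $2$-Lipschitz, and it maps $[0,1]$ onto itself. Put

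$$
J_0=\eta_0',\qquad \varrho_0=2-J_0 .
$$

Then $\eta_0$ pushes $J_0\,dy$ forward to Lebesgue measure, and hence pushes $\varrho_0\,dy$ forward to $\nu$. Apply Section 5.1 with initial velocity $u_0\circ\eta_0$ and initial temperature $\theta_0\circ\eta_0$.

Let $\eta=\int_0^yJ\,dy'$, so that $\eta_t=v$. For $t>0$, the map $(y,t)\mapsto(\eta,t)$ is a locally bi-Lipschitz homeomorphism. The chain rule therefore turns (1) into (NS), in the stated sense.

To identify the initial data, let $\phi\in C_c^\infty(0,1)$. Smooth solutions satisfy, with $\phi$ and its derivatives evaluated at $\eta$,

$$
\begin{aligned}
\frac d{dt}\int\phi\,dm&=\int v\phi'\,dm,\\
\frac d{dt}\int v\phi\,dm&=\int(v^2+\theta)\phi'\,dm+\int v\phi''\,dx,\\
\frac d{dt}\int\mathcal E\phi\,dm&=\int(\mathcal E+\theta)v\phi'\,dm+\int\Lambda\phi''\,dx .
\end{aligned}
$$

By (9), each right side is bounded for $t\le1$ by

$$
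C_\phi\Big(1+\|\mathcal E\|_m+\int(J_0+\varrho_0)\,\mathcal E\,dy\Big).
$$

By Lemma 1, the integral of this expression over $(0,t)$ is at most $C_\phi\varepsilon(t)$. Apply this to the approximating solutions, let $n\to\infty$, and then let $t\downarrow0$. ∎

## 6. Uniqueness and stability

Let $(J_1,v_1,\theta_1)$ be any finite-energy solution. We first justify the identities that we need.

Testing the energy equation with functions of $t$ alone shows that its energy $E_1$ is constant. Testing with $\int_y^1\phi\,dy'$ gives $\partial_t\Phi_1=F_1$, which belongs to $L^1_{\rm loc}((0,\infty);L^1)$. So $\Phi_1(y,\cdot)$ and $J_1(y,\cdot)$ are locally absolutely continuous for a.e. $y$. In addition, $\Phi_1$ is bounded and continuous up to $t=0$, and $\Lambda_1(t)\in W^{1,1}$ for a.e. $t$.

These facts justify (6) with $f=E_1$, and also (24) below. From (6) and (7) we get $\int_0^T\|\mathcal E_1\|_m^2\,dt<\infty$, hence $G_1\in L^2(0,T;L^2)$. The energy identity for velocity differences then follows by mollification in time, since $\varrho_0$ does not depend on $t$.

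Let $(J_2,v_2,\theta_2)$ be a solution constructed in Section 5.2, with the same $\varrho_0$. Write $\delta f=f_1-f_2$, and set

$$
w=\delta v,\qquad B(t)=\int_0^t\|w_y\|_2^2\,ds,\qquad W=\int_0^y(\delta\mathcal E-\delta E)\,dm .
$$

Then $\|\delta J\|_2^2\le tB$, $W_t=\delta F$, and $W$ vanishes at both ends. By (2),

$$
J_1\,\delta G=w_y-\varrho_0\,\delta\theta-G_2\,\delta J,\qquad
J_1\,\delta F=(\delta\Lambda)_y-\varrho_0(v_1\delta\theta+\theta_2w)-F_2\,\delta J.\tag{22}
$$

Below, constants may depend on $\|\varrho_0\|_\infty$ and on the bounds for $J_1^{\pm1}$ on $[0,T]$.

Testing $\varrho_0w_t=(\delta G)_y$ with $w$ gives, for some $a>0$,

$$
\frac d{dt}\big(\|w\|_m^2+aB\big)\le C\|\delta\theta\|_m^2+Ct\|G_2\|_\infty^2B.\tag{23}
$$

As in (6),

$$
\begin{aligned}
&\frac12\frac d{dt}\int J_1W^2dy+\int\delta\Lambda\,(\delta\mathcal E-\delta E)\,dm\\
&\qquad=-\int\big[v_1(\delta\mathcal E-\delta E+\delta\theta)+\theta_2w\big]W\,dm-\int F_2\,\delta J\,W\,dy .
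\end{aligned}\tag{24}
$$

Put $b=\|v_1\|_\infty+\|v_2\|_\infty$, which lies in $L^2(0,T)$, and

$$
N=\|\delta\theta\|_m+b\|w\|_m+|\delta E| .
$$

Since $|\delta(v^2)|\le b|w|$, we have $\|W\|_\infty\le\|\delta\mathcal E-\delta E\|_m\le CN$ and

$$
\int\delta\Lambda\,(\delta\mathcal E-\delta E)\,dm\ge C^{-1}N^2-C\big(b^2\|w\|_m^2+|\delta E|^2\big).
$$

The right side of (24) is at most

$$
CN\big(b\|W\|_2+\|\theta_2\|_m\|w\|_m+\|F_2\|_2\sqrt{tB}\big).
$$

Apply Young's inequality and add a large multiple of (24) to (23). For $K$ large, the quantity $P=\|w\|_m^2+aB+K\int J_1W^2dy$ then satisfies

$$
P'+\|\delta\theta\|_m^2\le C\big(b^2+\|\theta_2\|_m^2+t\|G_2\|_\infty^2+t\|F_2\|_2^2\big)P+C|\delta E|^2 .
$$

The coefficient of $P$ is integrable on $(0,T)$ by (20). The function $P$ is continuous at $t=0$, and

$$
P(0)+|\delta E|^2\le C\big(\|\delta v_0\|_m^2+\|\delta\theta_0\|_{L^1(dm)}^2\big).
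$$

Gronwall's lemma gives the inequality in Theorem 1(b), for now with a constant that depends on the first solution.

Suppose that the data coincide. Then $P=0$, so $v_1=v_2$, $J_1=J_2$, $\varrho_0\,\delta\theta=0$ and $\delta F=W_t=0$. By (22), $(\delta\theta)_y=0$. Since $\varrho_0\not\equiv0$, it follows that $\delta\theta=0$ on all of $I$.

This proves uniqueness. Every finite-energy solution is therefore a constructed one and satisfies (20), which gives the stated dependence of the constant in (b). Theorems 1(a), 1(b) and 2 are proved. ∎

## 7. Proof of Theorem 1(c)

The case $E=0$ is trivial. For $E>0$, Lemma 4(iii) and Proposition 5 apply uniformly to the approximations. Together with (1), they give the first assertion.

For the others, we use that $H^1$ and $H^2$ are algebras, along with (8) and

$$
\psi_y=\varrho_0(v-v_0),\qquad J_t=v_y=JG+\varrho_0\theta,\qquad \kappa\theta_y=J(F-Gv).\tag{25}
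$$

Let $\varrho_0\in H^1$. Then $\psi\in L^\infty(0,T;H^2)$, and (8) gives $J\in L^\infty(0,T;H^1)$. By (25), $v,\theta\in L^2(0,T;H^2)$ and $J\in H^1(0,T;H^1)\subset C([0,T];H^1)$.

Let $\varrho_0\in H^2$. Now (8) gives $J\in L^\infty(0,T;H^2)$. By (1) and Theorem 2(b),

$$
G,F\in L^\infty(\tau,T;H^1)\cap L^2(\tau,T;H^2).
$$

By (25), first $v$ and then $\theta$ belong to $L^\infty(\tau,T;H^2)\cap L^2(\tau,T;H^3)$, and $J_t\in L^2(\tau,T;H^2)$. Both $v$ and $\theta$ also lie in $H^1(\tau,T;H^1)$, so they are continuous with values in $H^2$ by interpolation. ∎
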